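\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Fine compactified Jacobians and periodic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all fine compactified Jacobians of a nodal curve, smoothable or not, by periodic tilings attached to its dual graph. The number of components is always a multiple of the number of spanning trees, and smoothability is automatic when the graph is $3$-edge-connected. The projective ones are those given by a periodic generalization of the polarizations of Oda and Seshadri.
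\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a singular curve is usually not proper, and it is an old problem to describe its modular compactifications. For a nodal curve $X$ the natural boundary points are simple torsion-free sheaves of rank one. When $X$ is reducible there are too many of these, so one must select some. Following Pagani and Tommasi \cite{PT1,PT2}, a \emph{fine compactified Jacobian} of $X$ is a nonempty, connected, open and proper subscheme of the moduli scheme of such sheaves.

In this paper we classify the fine compactified Jacobians of an arbitrary nodal curve. Let $\Gamma$ be the dual graph of $X$, with edge set $E$. We call a union of unit lattice cubes in $\R^E$ a \emph{sheet} if it projects homeomorphically onto $H^1(\Gamma,\R)$, which it then tiles by parallelotopes. We show in Theorem~\ref{t:main} that fine compactified Jacobians correspond to periodic sheets whose distinct translates under $H_1(\Gamma,\Z)$ are disjoint. Each therefore has an \emph{index} $m$, the index of the lattice of periods in $H_1(\Gamma,\Z)$. It has exactly $m\,\kappa(\Gamma)$ irreducible components, where $\kappa$ counts spanning trees.

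The \emph{classical} examples were constructed by Oda and Seshadri \cite{OS} from numerical polarizations. They are projective, and they are \emph{smoothable}, meaning that they are limits of the Jacobians in a smoothing of $X$. Smoothable fine compactified Jacobians were classified by Pagani and Tommasi \cite{PT2} and Viviani \cite{Viv}, and this was extended to the non-fine case in \cite{FPV}. They are the examples of index one. The use of projected cubes in this subject goes back to \cite{OS}; see also \cite{Ale,CPS}.

Less was known without smoothability. Pagani and Tommasi \cite{PT1} treated curves of genus one, where they found the first non-smoothable examples. For arbitrary curves Viviani \cite{Viv} proved that there are at least $\kappa(\Gamma)$ components, and left the classification open. Our description shows that non-smoothability requires a separating pair of nodes. If $\Gamma$ is $3$-edge-connected, then every fine compactified Jacobian is smoothable. If $X$ has a separating pair of nodes lying on four distinct components, then every sufficiently large index occurs (Theorem~\ref{t:smooth}). This decides when non-smoothable examples exist for all $2$-connected dual graphs without bivalent vertices. For some graphs with bivalent vertices we have no such graph-theoretic test, although the classification applies to them too; see Question~\ref{q:bivalent}.

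Viviani also asked whether every fine compactified Jacobian is projective \cite[Open question~(4)]{Viv}; the universal version of this problem is studied in \cite{Viv2}. We determine the projective ones in Theorem~\ref{t:proj}. Explicitly, choose for each edge $e$ a strictly increasing sequence $(c_e(k))_{k\in\Z}$ with $c_e(k)-k$ periodic. The hyperplanes $x_e=c_e(k)$ cut $H_1(\Gamma,\R)$ into chambers, and for general $c$ the dual complex is a sheet. A fine compactified Jacobian is projective if and only if its sheet has this form. The sequences $c_e(k)=k+\theta_e$ give the classical examples. There are stable curves of genus three with infinitely many non-isomorphic non-projective fine compactified Jacobians (Example~\ref{e:nonproj}).

Section~\ref{s:sheets} contains the combinatorics of sheets, and the classification is proved in Section~\ref{s:class}. We apply it to smoothability in Section~\ref{s:smooth} and to projectivity in Section~\ref{s:proj}. Examples are collected in Section~\ref{s:examples}.

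\section{Sheets in $\R^E$}\label{s:sheets}

In this section we define sheets, count their cubes, and describe those that carry a strictly convex function.

Let $\Gamma$ be a connected graph with vertex set $V$ and edge set $E$. Loops and multiple edges are allowed. Orient each edge $e$ from $s(e)$ to $t(e)$. Let $\partial\colon\R^E\to\R^V$ send $e$ to $t(e)-s(e)$, and let $\delta$ be its adjoint. Put
\[
H=\Z^E\cap\ker\partial,\qquad N=\R^E/\delta(\R^V),\qquad r=\dim N,
\]
and let $\pi\colon\R^E\to N$ be the projection. The standard inner product identifies $H_\R=\ker\partial$ with the dual of $N$, and $\pi$ restricts to an isomorphism $H_\R\to N$. A \emph{cycle} is a simple closed path in $\Gamma$, which we also regard as an element of $H$.

A set $S\subseteq E$ is \emph{admissible} if $\Gamma\setminus S$ is connected. Equivalently, the vectors $\pi(e)$ for $e\in S$ are linearly independent, in which case they are part of a basis of $N_\Z=\pi(\Z^E)$. The maximal admissible sets are the complements of spanning trees. A \emph{cube of type} $S$ is a set $[p,S]=p+[0,1]^S$ with $p\in\Z^E$, and it is admissible if $S$ is. A \emph{complex} is a union of cubes.

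\begin{definition}
A \emph{sheet} is a complex $\Sigma$ for which $\pi\colon\Sigma\to N$ is a homeomorphism. The images of its $r$-dimensional cubes are its \emph{tiles}. The sheet is \emph{periodic} if
\[
\Lambda=\{h\in H:\Sigma+h=\Sigma\}
\]
has finite index in $H$, and $m=[H:\Lambda]$ is then its \emph{index}. A periodic sheet is \emph{embedded} if $\Sigma\cap(\Sigma+h)=\emptyset$ for all $h\in H\setminus\Lambda$.
\end{definition}

For a vertex $p$ of a complex $\Sigma$, let $\Delta_p$ be the set of $v\in\R^E$ with $p+\epsilon v\in\Sigma$ for small $\epsilon>0$. It is a union of coordinate orthants, one for each cube containing $p$.

\begin{proposition}\label{p:local}
For a nonempty connected complex $\Sigma$ the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is a sheet;
\item $\pi\colon\Delta_p\to N$ is bijective for every vertex $p$;
\item all cubes of $\Sigma$ are admissible, and $\pi\colon\Delta_p\cap\Z^E\to N_\Z$ is bijective for every vertex $p$.
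\end{enumerate}
\end{proposition}

\begin{proof}
{\bf 1 $\to$ 2}: The set $\Delta_p$ is a cone and agrees with $\Sigma-p$ near $0$.

{\bf 2 $\to$ 1}: The inverse of $\Delta_p\to N$ is continuous and piecewise linear. There are finitely many possibilities for $\Delta_p$, so these inverses have a common Lipschitz constant. In the maximum norm, every $y\in\Sigma$ is within $1/2$ of a vertex $p$ of $\Sigma$, and $\Sigma$ agrees with $p+\Delta_p$ on the open unit ball about $p$. Hence $\pi|_\Sigma$ is a local homeomorphism, and it has a section through $y$ over a ball about $\pi(y)$ whose radius does not depend on $y$. It is therefore a covering map, and $N$ is simply connected.

{\bf 2 $\leftrightarrow$ 3}: Injectivity on an orthant is the same as admissibility. The lattice points in the image of an admissible orthant are images of lattice points, so (2) implies (3). Conversely, (3) implies that the closed cone $\pi(\Delta_p)$ is all of $N$. If the images of the relative interiors of two orthants met, then by rationality two distinct lattice points of $\Delta_p$ would have the same image.
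\end{proof}

\begin{proposition}\label{p:count}
Let $\Sigma$ be a periodic sheet of index $m$, and let $S$ be admissible. Then $\Sigma$ has exactly $m\,\kappa(\Gamma\setminus S)$ cubes of type $S$ modulo $\Lambda$.
\end{proposition}

\begin{proof}
Suppose first that $|S|=r$. The coordinate projection $\rho\colon\R^E\to\R^S$ maps $H$ isomorphically onto $\Z^S$. The induced map of $r$-dimensional tori $\Sigma/\Lambda\to\R^S/\rho(\Lambda)$ is an isomorphism on fundamental groups, so it has degree $\pm1$. Cubes of type $S$ map onto unit cubes, all with the same orientation, and all other cubes map to the $(r-1)$-skeleton. Thus exactly one cube of type $S$ lies over each of the $m$ unit cubes of the target.

For general $S$, fix a generic $w\in N$. To a cube $Q$ of $\Sigma$ assign the tile that is entered on moving from the relative interior of $\pi(Q)$ in the direction $w$. A tile of type $S'\supseteq S$ is assigned to exactly one of its faces of type $S$, which is determined by the signs of the coordinates of $w$ in the basis $\pi(S')$. There are $\kappa(\Gamma\setminus S)$ choices of $S'$.
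\end{proof}

The next construction is a form of de Bruijn's multigrid method \cite{dB}.

\begin{definition}\label{d:pol}
A \emph{periodic polarization} $c$ is a collection of strictly increasing real sequences $(c_e(k))_{k\in\Z}$, one for each $e\in E$, such that $c_e(k+n)=c_e(k)+n$ for some $n\ge1$ and all $e,k$. For $x\in\R^E$ let $Q(x)=\prod_e I_e(x_e)$, where
\[
I_e(z)=\begin{cases}[k,k+1]&\text{if }z=c_e(k),\\ \{k\}&\text{if }c_e(k-1)<z<c_e(k).\end{cases}
\]
We call $c$ \emph{general} if the cube $Q(x)$ is admissible for all $x\in H_\R$, and we put $\Sigma(c)=\bigcup_{x\in H_\R}Q(x)$.
\end{definition}

Let $F(y)=\sum_eF_e(y_e)$, where $F_e$ is the continuous function with $F_e(0)=0$ and slope $c_e(k)$ on $[k,k+1]$. The function $F$ is convex and grows quadratically, and $y\in Q(x)$ if and only if $x$ is a subgradient of $F$ at $y$. We also have
\begin{equation}\label{e:mono}
(x'_e-x_e)(y'_e-y_e)\ge0\qquad\text{for }y\in Q(x),\ y'\in Q(x'),\ e\in E.
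\end{equation}
If equality holds for all $e$, then $y'\in Q(x)$.

We identify functions on a sheet with functions on $N$. Such a function is \emph{strictly convex} if it is convex and its maximal domains of linearity are the tiles.

\begin{lemma}\label{l:linear}
If $c$ is general, then $\Sigma(c)$ is a periodic sheet on which $F$ is strictly convex.
\end{lemma}

\begin{proof}
A minimizer of $F$ on a fibre of $\pi$ has a subgradient in $H_\R$, so $\pi(\Sigma(c))=N$. Suppose that $y\in Q(x)$ and $y'\in Q(x')$ have the same image, with $x,x'\in H_\R$. The terms in \eqref{e:mono} then sum to zero, so $y'\in Q(x)$, and $y=y'$ by admissibility. The closed set $\Sigma(c)$ lies within bounded distance of $H_\R$, so $\pi$ is proper on it and is a homeomorphism. Also $\Sigma(c)$ is invariant under $nH$. Finally, for $x\in H_\R$ the function $F-\langle x,\cdot\rangle$ attains its minimum exactly on $Q(x)$, which gives strict convexity.
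\end{proof}

\begin{proposition}\label{p:convex}
For a periodic sheet $\Sigma$ the following are equivalent:
\begin{enumerate}
\item $\Sigma=\Sigma(c)$ for a general periodic polarization $c$;
\item there is a strictly convex function $\psi$ on $\Sigma$ such that $\psi(\cdot+\lambda)-\psi$ is affine on $N$ for every $\lambda\in\Lambda$;
\item $\Sigma=\Sigma(c)$ for a general periodic polarization $c$ with
\begin{equation}\label{e:period}
c_e(k+\lambda_e)=c_e(k)+\lambda_e\qquad\text{for all }\lambda\in\Lambda,\ e\in E,\ k\in\Z.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
It is clear that (3) implies (1).

{\bf 1 $\to$ 2}: For $\lambda\in nH$ the function $F(y+\lambda)-F(y)-\langle\lambda,y\rangle$ is constant. Let $\psi$ be the sum of the translates of $F$ by representatives of $\Lambda/nH$.

{\bf 2 $\to$ 3}: Fix $R$ larger than the diameter of every tile. For $z\in N$ and $\|w\|=R$, the difference $\psi(z+w)-2\psi(z)+\psi(z-w)$ is positive, continuous, and periodic in $z$. It is thus bounded below by a positive constant, so $\psi$ grows at least quadratically. For $x\in H_\R$ the function $\psi-\langle x,\cdot\rangle$ therefore attains a minimum. By strict convexity it does so exactly on a cube $Q(x)$ of $\Sigma$, and these cubes cover $\Sigma$.

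For $x'$ close to $x$, the cube $Q(x')$ is the face of $Q(x)$ on which $\langle x'-x,\cdot\rangle$ is largest. Write $Q(x)=[p,S]$. If $e\notin S$, the $e$th factor of $Q(x')$ is $\{p_e\}$. If $e\in S$, it is $\{p_e\}$, $[p_e,p_e+1]$ or $\{p_e+1\}$ according as $x'_e-x_e$ is negative, zero or positive. The $e$th factor is thus locally constant on each level set of $x_e$ in $H_\R$, so it depends only on $x_e$.

If $e$ is not a bridge, then $y_e$ is unbounded above and below on $\Sigma$, by periodicity. The local description then shows that the $e$th factor is the set $I_e(x_e)$ for a strictly increasing sequence $(c_e(k))_{k\in\Z}$. If $e$ is a bridge, then $x_e=0$ and $y_e$ is a constant integer on $\Sigma$, and we set $c_e(k)=k-y_e+1/2$. This gives $\Sigma=\Sigma(c)$, and it remains to arrange \eqref{e:period}.

Let $\beta(\lambda)\in H_\R$ be the linear part of $\psi(\cdot+\lambda)-\psi$. Then $\beta$ is additive and $Q(x+\beta(\lambda))=Q(x)+\lambda$, so $c_e(k+\lambda_e)=c_e(k)+\beta(\lambda)_e$. It follows that $\beta(\lambda)_e=\ell_e\lambda_e$ for some $\ell_e>0$, where we take $\ell_e=1$ for a bridge. For a cycle $C$, the element $\beta(mC)\in H_\R$ is supported on $C$, so $\ell_e$ is constant along $C$. Scaling the coordinates by the $\ell_e$ thus preserves $H_\R$. Replacing $c_e$ by $c_e/\ell_e$ leaves $\Sigma(c)$ unchanged and gives \eqref{e:period}. In particular $c$ is periodic with $n=m$.
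\end{proof}

\section{Classification of fine compactified Jacobians}\label{s:class}

In this section we prove the main result, Theorem~\ref{t:main}. We first recall what we need about the moduli of sheaves.

Let $X$ be a connected projective nodal curve of arithmetic genus $g$ over an algebraically closed field $\Bbbk$, with dual graph $\Gamma$. Simple torsion-free sheaves of rank one and fixed degree are parametrized by a scheme that is locally of finite type and carries a universal sheaf \cite{AK,Est,MRV}. Tensoring by a line bundle, which is called \emph{translation}, identifies these schemes for different degrees. We therefore fix the degree to be $g-1$ and write $\Simp(X)$ for the moduli scheme.

Let $P$ be the group of line bundles of multidegree zero. For $S\subseteq E$ let $X_S$ be the normalization of $X$ at the nodes in $S$. We use the following facts.
\begin{enumerate}
\item[(a)] The $P$-orbits form a locally finite stratification of $\Simp(X)$. They are the sets $O(S,D)\cong\Pic^D(X_S)$ of direct images of line bundles of multidegree $D$ on $X_S$, where $S$ is admissible and $D$ has total degree $g-1-|S|$. The orbit $O(S',D')$ lies in the closure of $O(S,D)$ if and only if $S\subseteq S'$ and $D-D'$ is a sum of one endpoint of each edge in $S'\setminus S$. See \cite{OS} and \cite[\S2]{Viv}.
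\item[(b)] A fine compactified Jacobian is a finite union of $P$-orbits (\cite[Lemma~7.2]{PT2}, \cite[Theorem~A]{Viv}).
\item[(c)] A fine compactified Jacobian is smoothable if and only if it has $\kappa(\Gamma)$ irreducible components. Up to translation there are finitely many smoothable ones \cite[Theorems~C, D, E]{Viv}.
\end{enumerate}

Let $g_v$ be the geometric genus of the component $v$. For $p\in\Z^E$ put
\[
D_p=\sum_{v\in V}(g_v-1)v+\sum_{e\in E}s(e)+\partial p .
\]
To an admissible cube $Q=[p,S]$ we attach the orbit
\[
O(Q)=O\Big(S,\ D_p-\sum_{e\in S}s(e)\Big).
\]
By (a), this is a bijection from admissible cubes modulo $H$ to orbits. Moreover $O(Q')$ lies in the closure of $O(Q)$ if and only if an $H$-translate of $Q$ is a face of $Q'$. For a complex $\Sigma$ of admissible cubes, the union $J(\Sigma)$ of the orbits $O(Q)$ with $Q\subseteq\Sigma$ is therefore open in $\Simp(X)$.

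\begin{theorem}\label{t:main}
The map $\Sigma\mapsto J(\Sigma)$ is a bijection from embedded periodic sheets, modulo translation by $H$, to fine compactified Jacobians of $X$ of degree $g-1$. If $\Sigma$ has index $m$, then for every admissible $S$ the scheme $J(\Sigma)$ contains exactly $m\,\kappa(\Gamma\setminus S)$ orbits of the form $O(S,D)$. In particular it has $m\,\kappa(\Gamma)$ irreducible components, and it is smoothable if and only if $m=1$.
\end{theorem}

The proof identifies the valuative criterion of properness with the third condition of Proposition~\ref{p:local}. For this we need to list all limits of a line bundle.

Let $\nu\colon\widetilde X\to X$ be the normalization, and let $s_e,t_e$ be the points over the node $e$, lying on $s(e)$ and $t(e)$ respectively. Given a line bundle $M$ on $\widetilde X$ trivialized at these points, and points $(\alpha_e:\beta_e)\in\mathbb P^1$, we form the sheaf
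\begin{equation}\label{e:kernel}
\ker\Big(\nu_*M\longrightarrow\bigoplus_{e\in E}\mathcal O_e\Big),\qquad
\sigma\longmapsto\big(\alpha_e\sigma(s_e)-\beta_e\sigma(t_e)\big)_e .
\end{equation}
The map is surjective, so in families the kernel is flat and commutes with base change. Put $\gamma_e=\beta_e/\alpha_e$. The kernel is free at $e$ if $\gamma_e\ne0,\infty$. Near $e$ it is $\nu_*M(-s_e)$ if $\gamma_e=0$, and $\nu_*M(-t_e)$ if $\gamma_e=\infty$.

Now let $R$ be a discrete valuation ring over $\Bbbk$ with fraction field $K$, and let $L$ be a line bundle on $X_K$. An extension $M$ of $\nu^*L$ to $\widetilde X_R$ gives gluing constants $\gamma_e\in K^*$, and hence a vector $v=(\val\gamma_e)\in\Z^E$. Any two extensions differ by a power of the uniformizer on each component. The vectors $v$ that occur therefore form one coset of $\delta(\Z^V)$, which we denote by $\trop(L)\in N_\Z$.

\begin{lemma}\label{l:limits}
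Suppose that $L$ has multidegree $D_p$. The $R$-points of $\Simp(X)$ extending $L$ are in bijection with the $v\in\Z^E$ that have admissible support and satisfy $\pi(v)=\trop(L)$. The extension given by $v$ sends the closed point into $O(Q)$, where $Q$ is the smallest cube containing $p+\epsilon v$.
\end{lemma}

\begin{proof}
For each extension $M$, formula \eqref{e:kernel} defines a flat extension of $L$. Its special fibre fails to be free exactly on the support of $v$, so it is simple exactly when this support is admissible. Its multidegree is
\[
D_p-\sum_{v_e>0}s(e)-\sum_{v_e<0}t(e),
\]
so in that case it lies in $O(Q)$.

Conversely, let $I$ be a flat extension with torsion-free special fibre. Away from finitely many closed points, $\nu^*I$ is a line bundle on the regular surface $\widetilde X_R$, and it extends uniquely to a line bundle $M$. The sheaf $I$ agrees with \eqref{e:kernel} away from the nodes of the special fibre. Both have depth two at those nodes, so they are equal.

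Finally, an isomorphism between two extensions is a scalar on $L$, so it rescales $M$ equally on all components. As $\Gamma$ is connected, these are exactly the changes of $M$ that preserve $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Open finite unions $J$ of orbits correspond bijectively to $H$-invariant complexes $\widetilde\Sigma$ of admissible cubes with $\widetilde\Sigma/H$ compact. By (b) every fine compactified Jacobian is of this form.

Line bundles are dense in $J$. By the refined Noetherian valuative criterion \cite{Stacks}, $J$ is proper if and only if, for every discrete valuation ring $R$, each $K$-point of this dense open subset extends uniquely to an $R$-point of $J$. For each multidegree, every element of $N_\Z$ occurs as some $\trop(L)$. Lemma~\ref{l:limits} thus shows that $J$ is proper if and only if $\Delta_p\cap\Z^E\to N_\Z$ is bijective at every vertex $p$ of $\widetilde\Sigma$. By Proposition~\ref{p:local}, this says that every connected component of $\widetilde\Sigma$ is a sheet.

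The scheme $J$ is connected if and only if $H$ permutes these components transitively. In that case a component $\Sigma$ satisfies $\Sigma/\Lambda=\widetilde\Sigma/H$. This space is compact, so $\Lambda$ has finite index, and $\Sigma$ is embedded because distinct components are disjoint. Conversely, the translates of an embedded periodic sheet are the components of such a complex $\widetilde\Sigma$. This proves the bijection.

The number of orbits is given by Proposition~\ref{p:count}. The irreducible components are the closures of the orbits with $S=\emptyset$, and the last assertion follows from (c).
\end{proof}

\section{Smoothability}\label{s:smooth}

In this section we relate the index to the connectivity of $\Gamma$. A \emph{separating pair} is a pair of edges, neither of them a bridge, whose removal disconnects $\Gamma$. It is \emph{parallel} if the two edges have the same endpoints, and \emph{disjoint} if they have no common endpoint.

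\begin{theorem}\label{t:smooth}
Let $X$ be a nodal curve with dual graph $\Gamma$.
\begin{enumerate}
\item If every separating pair is parallel, and in particular if $\Gamma$ is $3$-edge-connected, then every fine compactified Jacobian of $X$ is smoothable.
\item If $\Gamma$ has a disjoint separating pair, then $X$ has a fine compactified Jacobian of index $m$ for every $m\ge|E|$.
\end{enumerate}
\end{theorem}

The first part uses an edge version of Tutte's theorem that peripheral cycles generate the cycle space of a $3$-connected graph \cite{Tut}. The proof adapts the usual argument for that theorem.

\begin{lemma}\label{l:cycles}
If every separating pair of $\Gamma$ is parallel, then $H$ is generated by the cycles whose edge set is either admissible or a separating pair.
\end{lemma}

\begin{proof}
Let $H_0$ be the subgroup that they generate. Suppose that $H_0\neq H$. Choose a cycle $C\notin H_0$ and a component $B$ of $\Gamma\setminus E(C)$, with $B$ having as many vertices as possible. Then $B$ is not the only component, and all edges leaving its vertex set lie on $C$. The vertices of $C$ outside $B$ fall into maximal runs of consecutive vertices, which we call arcs.

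Suppose that another component meets two arcs. A shortest path in it between distinct arcs meets $C$ only at its ends, and these cut $C$ into two halves. This gives $C=C_1+C_2$, where each cycle $C_i$ consists of the path and one half. Each half contains an edge leaving $B$, and neither $C_i$ uses an edge of $B$. So $\Gamma\setminus E(C_i)$ has a component with more vertices than $B$. Hence $C_1,C_2\in H_0$, a contradiction.

Thus each component other than $B$ meets only one arc. Consider the union of the components meeting a fixed arc. The only edges leaving it are the two edges of $C$ at the ends of that arc. They form a separating pair, so they are parallel and make up all of $C$. Again $C\in H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}(1)]
Let $\Sigma$ be an embedded periodic sheet of index $m$. To see that $\Lambda=H$, it suffices to find two points of $\Sigma$ differing by $C$ for each generator $C$ in Lemma~\ref{l:cycles}.

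If $E(C)$ is admissible, then $\Sigma$ contains a cube of type $E(C)$ by Proposition~\ref{p:count}. Two opposite vertices of this cube differ by $C$.

Otherwise $E(C)=\{a,b\}$ is a parallel separating pair, and we may orient it so that $C=a+b$. Then $\pi(a)=\pi(b)$, and the type of each tile contains exactly one of $a$ and $b$. A generic line in $N$ with direction $\pi(a)$ therefore lifts to a path in $\Sigma$ made of unit steps in the directions $a$ and $b$. This path is invariant under $mC\in\Lambda$, so both kinds of step occur. Two consecutive steps of different kinds add up to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}(2)]
We modify Definition~\ref{d:pol} by replacing $H_\R$ with a nonlinear set. Let $\{a,b\}$ be the pair. We can write $\Gamma$ as a cyclic chain of connected subgraphs $\Gamma_1,\dots,\Gamma_4$ with edge sets $E_i$, where $\Gamma_i$ joins $v_i$ to $v_{i+1}$, the vertices $v_1,\dots,v_4$ are distinct, and $v_5=v_1$. Here $E_1=\{a\}$ and $E_3=\{b\}$, both oriented along the chain. Write $x^i$ for the restriction of $x\in\R^E$ to $E_i$. Note that $\partial h^i=h_a(v_{i+1}-v_i)$ for $h\in H_\R$.

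Choose increasing homeomorphisms $\varphi_1,\dots,\varphi_4$ of $\R$ with
\[
\varphi_i(u+4)=\varphi_i(u)+m,\qquad\varphi_i(i-1)=0,\qquad\varphi_i(i)=m-\tfrac14 .
\]
Let $\Phi$ be the set of $x\in\R^E$ for which there is a $u\in\R$, called the \emph{time} of $x$, with
\[
\partial x^i=\varphi_i(u)(v_{i+1}-v_i)\qquad\text{for }i=1,\dots,4 .
\]
Put $c_e(k)=k+\theta_e$ for a generic $\theta\in(0,1/2)^E$, and let $\Sigma=\bigcup_{x\in\Phi}Q(x)$. This complex lies within bounded distance of $H_\R$. It is invariant under the subgroup $\Lambda_m=\{h\in H:m\mid h_a\}$, which has index $m$. We show that it is an embedded sheet with $\Lambda=\Lambda_m$.

For a function $f$ on the vertices put $d_i(f)=f(v_{i+1})-f(v_i)$. Then $\sum_i d_i(f)=0$, and for $x\in\Phi$ of time $u$ we have
\begin{equation}\label{e:drop}
\langle x^i,(\delta f)^i\rangle=\varphi_i(u)\,d_i(f).
\end{equation}

\emph{The cubes are admissible.} Otherwise there are $x\in\Phi$ and a nonconstant $f\colon V\to\{0,1\}$ with $x_e\in\theta_e+\Z$ on the support of $\delta f$. If all $d_i(f)$ vanish, then by \eqref{e:drop} a nonempty signed sum of the $\theta_e$ is an integer. If not, two of them are nonzero, and \eqref{e:drop} gives $\varphi_i^{-1}(\sigma_i+n_i)=\varphi_j^{-1}(\sigma_j+n_j)$ for some $i\neq j$. Here $n_i,n_j\in\Z$, and $\sigma_i,\sigma_j$ are nonempty signed sums of coordinates of $\theta^i$ and $\theta^j$. These countably many equations hold only for a set of $\theta$ of measure zero, which we avoid.

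\emph{The map $\pi|_\Sigma$ is injective.} Let $y\in Q(x)$ and $y'\in Q(x')$, where $x,x'$ have times $u\le u'$, and suppose that $y'-y=\delta f$. By \eqref{e:drop}, the sum of the terms \eqref{e:mono} over $E_i$ is $(\varphi_i(u')-\varphi_i(u))d_i(f)$. If $u<u'$, then every $d_i(f)$ is nonnegative and hence zero. So in all cases every term of \eqref{e:mono} vanishes. Thus $y'\in Q(x)$, and $y'=y$.

\emph{The map $\pi|_\Sigma$ is surjective.} Fix $y\in\R^E$. For $z\in\R$ consider the functions $f_i$ on the vertices of $\Gamma_i$ that minimize
\[
\sum_{e\in E_i}F_e\big(y_e+(\delta f_i)_e\big)-z\,d_i(f_i).
\]
These are exactly the $f_i$ for which $y^i+\delta f_i\in\prod_{e\in E_i}I_e(x_e)$ for some $x^i$ with $\partial x^i=z(v_{i+1}-v_i)$. The values $d_i(f_i)$ at the minimizers form a nonempty compact interval $A_i(z)$. It is the subdifferential of a finite superlinear convex function of $z$, namely the negative of the minimum. So $A_i(z)$ is upper semicontinuous and tends to $\pm\infty$ with $z$. By the intermediate value theorem, $0\in\sum_iA_i(\varphi_i(u))$ for some $u$. The corresponding $f_i$ glue, after adding constants, to a function $f$ on $V$ with $y+\delta f\in\Sigma$. Since $\pi|_\Sigma$ is proper, $\Sigma$ is a sheet.

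\emph{The sheet is embedded.} Suppose that $\Sigma$ meets $\Sigma+h$ with $h\notin\Lambda_m$. Then there are vertices $p\in Q(x)$ and $p'=p+h\in Q(x')$. Translating each by $\Lambda_m$, we may assume that the times $u,u'$ lie in $[0,4)$. By the choice of $\varphi_1$ and $\varphi_3$ we have $0\le p_a,p_b\le m$, and
\[
p_a=m\ \text{ if }u\ge1,\qquad p_b=0\ \text{ if }u\le2,\qquad p_b=m\ \text{ if }u\ge3,
\]
and likewise for $p'$. Let $k=h_a=h_b$. After exchanging $p$ and $p'$ if necessary, we have $0<k<m$. Then $p'_b>0$, so $u'>2$ and $p'_a=m$. Hence $p_a<m$, so $u<1$ and $p_b=0$. Hence $p'_b<m$, so $u'<3$. It follows that
\[
\varphi_2(u')-\varphi_2(u)\ge m-\tfrac14,\qquad\varphi_4(u')-\varphi_4(u)\le\tfrac14 .
\]
On the other hand, $x_e-p_e$ and $x'_e-p'_e$ both lie in $[\theta_e-1,\theta_e]$, so the entries of $x'-x-h$ have absolute value at most one. Applying $\partial$ on $E_i$ gives $|\varphi_i(u')-\varphi_i(u)-k|\le|E_i|$. Thus $m-\frac12\le|E_2|+|E_4|=|E|-2$, a contradiction.
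\end{proof}

Recall that the blocks of a graph are its loops, its bridges, and its maximal loopless $2$-connected subgraphs.

\begin{corollary}\label{c:dichotomy}
Suppose that no block of $\Gamma$ with at least three edges has a bivalent vertex. Then the following are equivalent:
\begin{enumerate}
\item every fine compactified Jacobian of $X$ is smoothable;
\item $X$ has finitely many fine compactified Jacobians up to translation;
\item every separating pair of $\Gamma$ is parallel.
\end{enumerate}
\end{corollary}

\begin{proof}
If a separating pair has exactly one common endpoint, then it lies in a block with at least three edges in which that endpoint is bivalent. So every separating pair is parallel or disjoint, and we apply Theorem~\ref{t:smooth} and fact (c).
\end{proof}

\section{Projectivity}\label{s:proj}

In this section we show that projectivity is equivalent to the conditions of Proposition~\ref{p:convex}.

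\begin{theorem}\label{t:proj}
Let $\Sigma$ be an embedded periodic sheet. Then $J=J(\Sigma)$ is projective if and only if $\Sigma=\Sigma(c)$ for a general periodic polarization $c$.
\end{theorem}

We first cover $J$ by toric bundles, as is done for classical Jacobians in \cite{OS,Ale}. Let $T=\Gm^E/\Gm^V$ be the maximal torus of $P$. Fix a vertex $p$ of $\Sigma$ and a line bundle $M$ of multidegree $D_p$ on $\widetilde X$. The orthants of $\Delta_p$ define an open toric subvariety $U_p\subseteq(\mathbb P^1)^E$. Their images in $N$ define a smooth complete toric variety $Z_p$ with torus $T$, and $U_p\to Z_p$ is a principal bundle under $\Gm^V/\Gm$.

The family \eqref{e:kernel} gives a morphism $U_p\to J$. It is invariant under $\Gm^V$, which acts by rescaling $M$ on the components, so it descends to a $T$-equivariant morphism $f_p\colon Z_p\to J$. Let $Y_p=(P\times Z_p)/T$, a bundle with fibre $Z_p$ over the abelian variety $P/T$. The induced map $Y_p\to J$ sends the $P$-orbit labelled by a cube $Q\ni p$ isomorphically onto $O(Q)$, since both stabilizers are the subtorus of $T$ spanned by the type of $Q$. The maps $Y_p\to J$ are therefore finite, and finitely many of them cover $J$.

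Recall that an invariant divisor on $Z_p$ is ample if and only if the piecewise linear function given by its coefficients is strictly convex. Its degree on an invariant curve is the change of slope of this function across the corresponding wall \cite{Ful}.

\begin{proof}[Proof of Theorem~\ref{t:proj}]
Suppose that $A$ is ample on $J$. For each $p$, the bundle $f_p^*A$ gives a strictly convex function on the star of $p$ in $\Sigma$. Its change of slope across a cube $Q$ of dimension $r-1$ is the degree of $A$ on the closure of a $T$-orbit in $O(Q)$. The connected group $P$ permutes these $T$-orbits transitively, so this degree depends only on $O(Q)$. On overlaps of open stars the local functions thus differ by affine functions. As $N$ is simply connected, they can be adjusted to glue to a function $\psi$ on $N$. This function is strictly convex and its changes of slope are $\Lambda$-invariant, so Proposition~\ref{p:convex} gives $\Sigma=\Sigma(c)$.

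Conversely, let $\Sigma=\Sigma(c)$, where $c$ satisfies \eqref{e:period}. Among the $c$ satisfying \eqref{e:period}, strict convexity of $F$ on $\Sigma$ amounts to finitely many strict linear inequalities. We may therefore perturb $c$ to be rational while keeping $F$ strictly convex on $\Sigma$. Let $q$ be the function defined like $F$, but with slope $k$ on $[k,k+1]$ in each variable. By \eqref{e:period}, translation by $\lambda\in\Lambda$ changes $F-q$ by a constant. This constant is additive in $\lambda$, so it equals $\langle x,\lambda\rangle$ for some rational $x\in H_\R$. For a suitable integer $n>0$, the function
\[
G=n\big(F-q-\langle x,\cdot\rangle\big)
\]
is $\Lambda$-invariant, affine on every cube, and integral at the vertices of $\Sigma$. We realize $q$ and $G$ by line bundles.

\emph{The bundle for $q$.} Let $\Theta$ be the inverse of the determinant of cohomology of the universal sheaf. Our sheaves have Euler characteristic zero, so $\Theta$ does not depend on the choice of universal sheaf. By \eqref{e:kernel}, its pullback to $U_p$ is $\mathcal O(1,\dots,1)\otimes\det R\Gamma(M)^{-1}$. An element $\tau\in\Gm^V$ sends $(\alpha_e,\beta_e)$ to $(\alpha_e/\tau_{s(e)},\beta_e/\tau_{t(e)})$, and acts on the second factor by $\prod_v\tau_v^{-\chi(M_v)}$. Since
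\[
\sum_v\chi(M_v)\,v=\sum_e\big((1-p_e)s(e)+p_e\,t(e)\big),
\]
the rational section $\prod_e\alpha_e^{1-p_e}\beta_e^{p_e}$ is invariant. Thus $f_p^*\Theta$ is represented by the invariant divisor with coefficient $q(p\pm e)-q(p)$ on the ray $\pm e$ of $\Delta_p$. A closed orbit of $J$ is a component of the Picard scheme of a curve of compact type. There $\Theta$ is numerically the product of the theta polarizations, so it is ample.

\emph{The bundle for $G$.} Choose a smoothing of $X$ over $\Bbbk[[t]]$ with regular total space. Let $\mathcal J$ be the union of $J$ and the generic fibre in the relative moduli space of simple sheaves. This is an open subspace, which need not be proper. By \cite[\S3]{CMKV}, its completed local ring at a point of $O([p,S])$ is a power series ring over
\[
\Bbbk[[t,u_e,w_e:e\in S]]/(u_ew_e-t:e\in S).
\]
At the node $e$, with local equation $\xi\eta=t$, the universal sheaf has generators $\sigma_1,\sigma_2$ and relations $\xi\sigma_1=u_e\sigma_2$ and $\eta\sigma_2=w_e\sigma_1$. Take $\xi$ to be the coordinate at $s_e$. Near $\gamma_e=0$, the family \eqref{e:kernel} is generated by $\sigma_1=(\gamma_e,1)$ and $\sigma_2=(\xi,0)$, so it has $u_e=\gamma_e$ and $w_e=0$. Symmetrically, near $\gamma_e=\infty$ it has $u_e=0$ and $w_e=\gamma_e^{-1}$. Thus the local branches of $J$ correspond to the vertices $p'$ of $[p,S]$, and $u_e$ vanishes on those with $p'_e=p_e+1$.

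The components $J_p$ of $J$ are indexed by the vertices of $\Sigma$ modulo $\Lambda$, so $\sum G(p)J_p$ is a Weil divisor on the normal space $\mathcal J$. It is Cartier, since $G$ is affine on cubes: along $O([p,S])$ it has the equation $t^{G(p)}\prod_{e\in S}u_e^{G(p+e)-G(p)}$. Let $B$ be the restriction of its line bundle to $J$.

Subtracting the divisor of $t^{G(p)}$ gives a representative that does not contain $J_p$. This representative pulls back to a $P$-invariant divisor on $Y_p$, and to the divisor on $Z_p$ with coefficient $G(p\pm e)-G(p)$ on the ray $\pm e$. In particular the restriction of $B$ to a closed orbit is translation invariant, so it is numerically trivial.

\emph{Ampleness.} Put $A=\Theta^n\otimes B$. The function $nq+G$ is strictly convex on $\Sigma$, so $A$ is ample on each $Z_p$. It is also ample on each closed orbit. Let $L$ be the pullback to $Y_p$ of an ample class on $P/T$. Then $A+jL$ is ample on $Y_p$ for $j\gg0$.

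By the Borel fixed point theorem, every curve in $Y_p$ is numerically an effective sum of $T$-invariant curves. An irreducible invariant curve lies either in a fibre over $P/T$ or in the $T$-fixed locus, which is the union of the closed $P$-orbits. So $A-\epsilon L$ is nef for small $\epsilon>0$. The class $A$ is a positive combination of $A+jL$ and $A-\epsilon L$, so it is ample on each $Y_p$, and hence on $J$.
\end{proof}

For $\phi\in\R^V$ of total degree $g-1$, the classical Jacobian $J(\phi)$ consists of the sheaves $I$ with
\[
\deg_W I\ge\phi(W)-\tfrac12|E(W,W^c)|\qquad\text{for all }W\subseteq V.
\]
Here $\deg_WI$ is the degree of the torsion-free restriction of $I$ to the subcurve $W$, and $E(W,W^c)$ is the set of edges leaving $W$. Combining our results characterizes these Jacobians with no reference to a smoothing.

\begin{corollary}\label{c:classical}
If $\Gamma$ is $3$-edge-connected, then every nonempty connected open projective subscheme of $\Simp(X)$ is a classical Jacobian.
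\end{corollary}

\begin{proof}
By Theorems~\ref{t:smooth} and~\ref{t:proj}, its sheet is $\Sigma(c)$ with $\Lambda=H$. By \eqref{e:period} we may take $c_e(k)=k+\theta_e$. A cube $[p,S]$ then lies in $\Sigma(c)$ if and only if $\partial(p+\theta)=\partial z$ for some $z\in[0,1]^E$ vanishing on $S$. Put
\[
D=D_p-\sum_{e\in S}s(e),\qquad \mu=\sum_v(g_v-1)v-\partial\theta .
\]
The condition says that $D-\mu$ lies in the Minkowski sum of the segments $[s(e),t(e)]$ for $e\notin S$. Equivalently, for every $W$ the number $(D-\mu)(W)$ is at least the number of edges of $E\setminus S$ with both ends in $W$. Since $\deg_WI$ is $D(W)$ plus the number of edges of $S$ with both ends in $W$, these are the inequalities defining $J(\phi)$ for $\phi=\mu+\frac12\sum_e(s(e)+t(e))$.
\end{proof}

\section{Examples}\label{s:examples}

In this section we recover the known non-smoothable examples, and then give projective and non-projective ones whose dual graphs have larger first Betti number.

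\begin{example}
Let $\Gamma$ be a cycle, oriented cyclically. A sheet is a lattice path, described by a bi-infinite word in the edges. It is embedded of index $m$ when the word repeats a block containing each letter $m$ times, and no shorter nonempty subword contains all letters equally often. This recovers the genus one case treated in \cite[\S3]{PT1}. For a triangle with edges $a,b,c$, the block $a^mb^mc^m$ works for every $m$.
\end{example}

\begin{example}\label{e:K23}
Let $\Gamma=K_{2,3}$, viewed as three paths $\{a_i,b_i\}$ oriented from one trivalent vertex to the other. Then $H_\R=\{x_1+x_2+x_3=0\}$, where $x_i$ is the common coordinate of $a_i$ and $b_i$. Given $m\ge2$, choose
\[
0<c_{a_1}(0)<\dots<c_{a_1}(m-1)<c_{b_1}(0)<\dots<c_{b_1}(m-1)<\tfrac14,
\]
and extend these sequences by $c_e(k+m)=c_e(k)+m$. For $e=a_2,b_2,a_3,b_3$ let $c_e(k)-k$ be $0,\frac12,\frac14,\frac34$ respectively. This polarization is general, and $\Sigma(c)$ is invariant under all $h$ with $m\mid h_1$.

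Suppose that $p$ and $p+h$ are vertices with $m\nmid h_1$. As in the proof of Theorem~\ref{t:smooth}(2), we may assume that both come from points $x$ with $0<x_1<1/4$. For a vertex $p\in Q(x)$ we have
\[
p_{a_2}+p_{b_2}\in[2x_2,\,2x_2+1],\qquad p_{a_3}+p_{b_3}\in[2x_3-\tfrac12,\,2x_3+\tfrac12].
\]
The sum of these four coordinates is therefore $0$ or $1$, both for $p$ and for $p+h$. The two sums differ by $2h_1\ne0$, which is impossible. So $\Sigma(c)$ is embedded, and gives a projective non-smoothable fine compactified Jacobian with $12m$ components.
\end{example}

\begin{example}\label{e:nonproj}
In the construction of Theorem~\ref{t:smooth}(2), suppose that $\Gamma_2$ and $\Gamma_4$ have no bridges and that $m\ge2|E|$. We claim that $J(\Sigma)$ is not projective. Consider the linear function
\[
\ell(y)=(\partial y^2)(v_3)-(\partial y^4)(v_1).
\]
It vanishes on $H_\R$, and its coefficients lie in $\{0,\pm1\}$ and are supported on $E_2\cup E_4$. On $\Phi$ it equals $\varphi_2(u)-\varphi_4(u)$. Its values at the vertices of $\Sigma$ thus vary by at least $m-\frac12-(|E|-2)$, which exceeds $|E|-2$.

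If $J(\Sigma)$ were projective, then $\Sigma=\Sigma(c')$ for some $c'$ satisfying \eqref{e:period}. Each $e\in E_2\cup E_4$ lies on a cycle in $\Lambda_m$, so $c'_e(k)=k+\theta'_e$. The values of $\ell$ at the vertices would then vary by at most $|E|-2$, a contradiction.

Taking $\Gamma_2$ and $\Gamma_4$ to be double edges, and all components rational, gives a stable curve of genus three. It has non-projective fine compactified Jacobians with arbitrarily many components.
\end{example}

The triangle and $K_{2,3}$ have no disjoint separating pair, so the sufficient condition in Theorem~\ref{t:smooth}(2) is not necessary. We do not know the answer to the following.

\begin{question}\label{q:bivalent}
Among the graphs in which every separating pair has a common endpoint, which admit an embedded periodic sheet of index greater than one?
\end{question}

\end{document}
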